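\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsfonts,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar d}
\newcommand{\Ord}{\mathcal{O}}
\allowdisplaybreaks

\title{Dimensional Regularization of Point Masses\\ through the 7.5 Post-Newtonian Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Post-Newtonian (PN) templates for inspiralling compact binaries are computed with point masses and dimensional regularization. In harmonic coordinates, poles in $\eps=d-3$ appear at the 3PN order. Long calculations at the 3PN and 4PN orders have shown that they can be absorbed by shifting the world-lines. In this article we determine the shifts for any number of particles through the 7.5PN order, and through order $G^7$ for arbitrary velocities. The method is to renormalize the harmonic coordinates themselves, regarded as scalar fields. The same shifts make the radiation field finite through the 7.5PN order. The result reproduces the known 3PN and 4PN poles, and its range is optimal, since the energy flux has a pole at the 8PN order.
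\end{abstract}

\section{Introduction}\label{sec1}

The gravitational waves from inspiralling neutron stars and black holes are analysed with templates derived in the post-Newtonian (PN) approximation,\footnote{By $n$PN we mean the relative order $1/c^{2n}$, counted from the Newtonian acceleration for the motion and from the quadrupole formula for the radiation.} whose phase is now known to the 4.5PN order~\cite{BFHLT}. In these derivations the bodies are replaced by point masses. The field of a point mass is infinite on its own world-line, and the accepted remedy is to solve Einstein's equations in $d=3+\eps$ spatial dimensions. One must then show that the limit $\eps\to0$ can be taken.

The 3PN calculations in harmonic coordinates~\cite{BDE,BDEI}, reviewed by Blanchet in Ref.~\cite{B06}, produce poles both in the accelerations and in the mass quadrupole moment. Their central result is that all these poles disappear when the bare positions are written as $\mathbf y_A=\hat{\mathbf y}_A+\bm\xi_A$, with
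\begin{equation}\label{xi3}
\bm\xi_A=\frac{11}{3\eps}\,\frac{G_N^2m_A^2}{c^6}\,\mathbf a_A+\text{finite terms}.
\end{equation}
Here $G_N$ is Newton's constant and $\mathbf a_A$ is the acceleration of the particle $A$. This allowed the ambiguity parameters of Hadamard's regularization to be fixed; one of them had been obtained earlier in the ADM formalism~\cite{DJS}.

Later progress has been made one order at a time. The 4PN shifts were extracted from the Fokker Lagrangian~\cite{Bernard} (see Ref.~\cite{FPRS} for the corresponding counterterms), and were found to remove the ultraviolet poles of the 4PN quadrupole moment~\cite{Marchand}. A further pole was met recently in the 4.5PN radiation reaction~\cite{BFST}. For the relative motion of two bodies, finite results have been obtained by explicit calculation at the 5PN order~\cite{BMMS,PR}, at the 6PN order~\cite{Fang,sixPN}, and at order $G^5$~\cite{Bern}. To our knowledge, no general expression for the shifts is known.

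Here we find the shifts without computing the equations of motion. The results are the following.
\begin{enumerate}
\item For any number of particles, an explicit renormalization makes the harmonic-coordinate equations of motion finite through the 7.5PN order, and through order $G^7$ for arbitrary velocities (Theorem~\ref{th1}). Through the 5.5PN order the shift is an elementary expression (Theorem~\ref{th2}).
\item The same renormalization makes the radiation field finite through the 7.5PN order (Theorem~\ref{th3}).
\item At the 8PN order no shift or change of coordinates can remove the poles (Theorem~\ref{th4}).
\end{enumerate}

We start from the old remark that harmonic coordinates are massless scalar fields (see \textit{e.g.} Ref.~\cite{KT}). The position of a particle is then the value of a scalar field on its world-line, and it is renormalized like any other local operator. This reduces the problem to the wave equation around a single mass.

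Several ingredients are borrowed. The classification of divergences by world-line counterterms is due to Goldberger and Rothstein~\cite{GR}. A scalar field around an isolated mass was renormalized in Refs.~\cite{ILPZ,CCIS}, for the study of Love numbers; we rederive the constants that we need. That \emph{gauge-invariant} quantities should first diverge at the 8PN order is implicit in the literature on static~\cite{KS,Hui,HKS} and dynamical~\cite{CDS,SZI,CGJRS} Love numbers, and Theorem~\ref{th4} is essentially a consequence of that work. The new result is the determination of the poles of the harmonic world-lines and metric. We do not compute the finite parts of the equations of motion or of the waveform.

\section{Point masses and harmonic coordinates in $D$ dimensions}\label{sec2}

We consider non-spinning particles of masses $m_A$, whose world-lines do not meet. The action is the Einstein--Hilbert action in $D=d+1$ dimensions, with $G=G_N\ell_0^\eps$, plus $-\sum_Am_Ac\int d\tau_A$. Proper time is measured in units of length, and a dot denotes $d/d\tau$. With $h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu}$, the gauge condition $\partial_\nu h^{\mu\nu}=0$ says that each coordinate $X^\mu$ obeys the scalar wave equation
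\begin{equation}\label{harm}
\Box_gX^\mu=0,
\end{equation}
with no source on the world-lines. The bare trajectory $Y_A^\mu(\tau)$ is the value of $X^\mu$ at the particle.

All statements below concern formal perturbation series, and \emph{finite} means free of poles at $\eps=0$, order by order. We impose the no-incoming radiation condition, and assume as usual that the retarded integrals converge in the remote past. We do not split these integrals into near-zone and far-zone parts. The poles which cancel between the two zones from the 4PN order onwards therefore never occur.

At a small distance $r$ from a particle, every field is a sum of terms proportional to $r^{p-k\eps}$, with integers $p$ and $k\geq0$. The terms with $k=0$ form its \emph{regular part}, and the value of a field at the particle is by analytic continuation the value of this part. The regular part of the metric is a vacuum metric, in which the world-line is a geodesic.

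Let $e_a$, $a=1,\dots,d$, be a parallel-propagated orthonormal frame orthogonal to the world-line. The curvature and its covariant derivatives reduce there to products and $\tau$-derivatives of irreducible tidal tensors of multipolarity $\ell\geq2$. These are of electric type $E_L$, of magnetic type $B_L$, and of a third type $W_L$ which exists only for $d\neq3$ but must be kept. They are $\Ord(G)$, and of respective orders $c^{-2}$, $c^{-3}$ and $c^{-4}$. Likewise the derivatives of a solution $\phi$ of the wave equation reduce to the symmetric-trace-free gradients $\phi_L$ and their $\tau$-derivatives, possibly multiplied by tidal tensors.

An isolated particle generates the Schwarzschild--Tangherlini metric. Setting $\db=d-2=1+\eps$, we write it as
\begin{equation}\label{ST}
ds^2=-f\,d\tau^2+\frac{dr^2}{f}+r^2d\Omega_{d-1}^2,\qquad f=1-w,\qquad w=\frac{R\,\ell_0^\eps}{r^{\db}}.
\end{equation}
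If $\Omega_{d-1}$ is the volume of the unit sphere, the length $R$ of the particle $A$ is given by
\begin{equation}\label{mu}
\mu_A\equiv\Omega_{d-1}R_A\,\ell_0^\eps=\frac{16\pi Gm_A}{(d-1)c^2},
\end{equation}
and tends to $2G_Nm_A/c^2$ when $d\to3$.

We use two results from the literature. The first is the locality and covariance of counterterms~\cite{Collins,Barvinsky}, in the form which underlies the effective field theory of point masses~\cite{GR}. We state it with a test scalar field $\phi$ included.
\begin{enumerate}
\item[(L)] The poles are cancelled by adding to the action world-line integrals of local covariant polynomials, and by replacing the value $(\phi)_A$ of the field at the particle by a local covariant expression $[\phi]_A=(\phi)_A+\cdots$, linear in $\phi$. After this is done, there are coordinates and world-line variables in terms of which the equations of motion, the fields away from the particles, and $[\phi]_A$ are finite. The added terms respect the symmetries of the action, and those which vanish by the field equations can be omitted. At each order their pole parts are determined and their finite parts are free.
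\item[(S)] For each of the three types and each $\ell\geq2$, the static perturbation of~(\ref{ST}) which is regular at the horizon is the sum of the purely growing series in $w$ and of a multiple of the decaying one. This multiple, the Love number, is known for all $d$ and is $\Ord(\eps)$~\cite{KS,Hui,HKS}.
\end{enumerate}
The divergences in (L) come from regions where the interaction points approach one world-line. Hence each counterterm involves a single mass, and by dimensional analysis a monomial with $k$ derivatives comes with a factor $R_A^k$ (the curvature counts for two derivatives). These regions are insensitive to the boundary condition on the Green function, so the counterterms are even under reversal of the world-line. They contain an even number of velocities, and $k$ is even.

Consider first the purely gravitational counterterms, $m_Ac\,R_A^k\int d\tau\,O_k$. The monomial $O_k$ is at least quadratic in the tidal tensors. The purely growing series in (S) is the field of a point mass in a static tidal environment, and (S) says that it has a finite limit. Thus no counterterm $E_L^2$, $B_L^2$ or $W_L^2$ is needed, which disposes of $k=4$. For $k=6$ there remain the squares of $\tau$-derivatives of quadrupolar tensors and the cubic terms, all of which are $\Ord(G^2/c^6)$ or smaller. For $k\geq8$ we have $O_k=\Ord(G^2/c^4)$. The counterterm Lagrangian therefore satisfies
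\begin{equation}\label{Lct}
L_{\rm ct}=\Ord\bigl(G^8/c^{16}\bigr),
\end{equation}
where the notation means at least eight powers of $G$ and sixteen powers of $1/c$. Only $\dot E_{ab}\dot E_{ab}$ and $E_{ab}E_{bc}E_{ca}$ can contribute at order $c^{-16}$. Below this order, every pole must come from the coordinates.

\section{Renormalization of the equations of motion}\label{sec3}

The counterterms for $\phi$ have the form $\mu_AR_A^k\int d\tau\,O_k$, with $O_k$ quadratic in $\phi$. They contain only derivatives of $\phi$, because adding a constant to $\phi$ is a symmetry. Up to total derivatives, the complete list for $k\leq4$ is
\begin{equation}
\dot\phi^2,\quad\phi_a\phi_a\quad(k=2);\qquad
\ddot\phi^2,\quad\dot\phi_a\dot\phi_a,\quad E_{ab}\phi_a\phi_b,\quad\phi_{ab}\phi_{ab}\quad(k=4).
\end{equation}
For $k\leq4$, the possible corrections in $[\phi]$ are $\ddot\phi$, $d^4\phi/d\tau^4$ and $E_{ab}\phi_{ab}$. The renormalized wave equation thus reads
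\begin{equation}\label{wave}
\Box_g\phi=\sum_A\mu_A\int d\tau\Bigl[q\,\delta_A-\nabla_\alpha\bigl(q^\alpha\delta_A\bigr)+\nabla_\alpha\nabla_\beta\bigl(q^{\alpha\beta}\delta_A\bigr)-\cdots\Bigr],
\end{equation}
where $\delta_A$ is the invariant $D$-dimensional delta function centred on the particle. Dropping the label $A$ and introducing the operator $s=R^2\,d^2/d\tau^2$, we have
\begin{subequations}\label{ansatz}
\begin{align}
(\phi)&=Z(s)[\phi]+\alpha R^4E_{ab}\phi_{ab}+\cdots,\label{ansZ}\\
q&=C(s)[\phi]+\cdots,\\
q_a&=R^2(\beta_1+\beta_2s)\phi_a+\beta_3R^4E_{ab}\phi_b+\cdots,\\
q_{ab}&=\beta_4R^4\phi_{ab}+\cdots.
\end{align}
\end{subequations}
The series $Z=1+\sum_{j\geq1}z_js^j$ and $C=\sum_{j\geq1}c_js^j$ are kept to all orders. All the omitted terms have $k\geq6$.

The omitted terms are negligible when $\phi$ is a coordinate. Call a factor \emph{small} if it is $\Ord(G/c^2)$. The tidal tensors are small. So is every covariant derivative of a coordinate of order two or more, since it is made of Christoffel symbols. An omitted term in~(\ref{ansZ}) contains either two tidal tensors, or one tidal tensor contracted with some $\phi_L$ with $\ell\geq2$ (or a $\tau$-derivative of it). It is therefore $R^k$ times two small factors. An omitted term in a multipole $q_L$ contains at least one small factor, since otherwise it would be the term $R^2\phi_a$; it is also multiplied by $\mu$ in~(\ref{wave}). In both cases the effect is $\Ord(G^8/c^{16})$.

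The coefficients in~(\ref{ansatz}) are universal. To fix one of them it suffices to exhibit a one-particle solution which is sensitive to it, and for which $\phi$ and $[\phi]$ are both finite. Indeed, an additional pole in $q_L$ would create an uncancelled multipole field, and an additional pole in~(\ref{ansZ}) would appear in $[\phi]$. With $\theta=r\partial_r$, the wave equation for the multipole $\ell$ in the metric~(\ref{ST}) is
\begin{equation}\label{radial}
\bigl[\theta(\theta+\db)-\ell(\ell+\db)-w\,\theta^2\bigr]\phi=\frac{r^2}{f}\,\ddot\phi .
\end{equation}

\emph{The monopole.} For $\ell=0$, set $\Pi=f\,\theta\phi/w$. Then~(\ref{radial}) becomes $\theta\Pi=r^2\ddot\phi/(wf)$. The $r$-independent term of $\phi$ is $(\phi)$. By Gauss's theorem and~(\ref{mu}), the $r$-independent term of $\Pi$ is $q$. We expand $\phi=\sum_j\Phi_j(r)s^j[\phi]$ and $\Pi=\sum_j\Pi_j(r)s^j[\phi]$, with $\Phi_0=1$ and $\Pi_0=0$, and obtain
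\begin{equation}\label{rec}
\Pi_j=c_j+\int\frac{dr}{r}\,\frac{r^2}{R^2}\,\frac{\Phi_{j-1}}{wf},\qquad
\Phi_j=z_j+\int\frac{dr}{r}\,\frac{w}{f}\,\Pi_j .
\end{equation}
The integrands are expanded in powers of $w$, and the primitive of $r^{p-1}$ is $r^p/p$. If an integrand is finite, the pole part of its primitive has zero derivative and is a constant. We take $c_j$ and $z_j$ to be minus these constants. This defines $Z$ and $C$ to all orders and makes $\phi$ finite. The first two steps are carried out in the Appendix, and give
\begin{subequations}\label{ZC}
\begin{align}
Z(s)&=1+\frac{11}{12\eps}\,s+\Bigl(\frac{49}{288\eps^2}-\frac{3559}{4320\eps}\Bigr)s^2+\Ord(s^3),\\
C(s)&=\frac{1}{2\eps}\,s-\frac{9}{16\eps}\,s^2+\Ord(s^3).
\end{align}
\end{subequations}

\emph{Higher multipoles.} Without a source on the world-line, the radial part of $\phi$ is proportional to $\sum_{j,k}a_{jk}\,r^{\ell+2j}w^k\,d^{2j}\phi_L/d\tau^{2j}$, with $a_{00}=1$. Equation~(\ref{radial}) gives
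\begin{equation}\label{ajk}
(p_{jk}-\ell)(p_{jk}+\ell+\db)\,a_{jk}=p_{j,k-1}^2\,a_{j,k-1}+\sum_{i=0}^ka_{j-1,i},\qquad p_{jk}=\ell+2j-k\db .
\end{equation}
Take $j=0$ and $\ell\geq1$. The factor $p_{0\ell}^2=\ell^2\eps^2$ enters at $k=\ell+1$, while the only small denominator is a simple zero at $k=2\ell+1$. Hence $a_{0k}=\Ord(\eps)$ for all $k>\ell$. The static solutions are finite and tend to polynomials in $r$, so that $\beta_1=\beta_4=0$. The case $\ell=j=1$ is treated in the Appendix and yields
\begin{equation}\label{beta2}
\beta_2=\frac{1}{48\eps}.
\end{equation}

\emph{The tidal terms.} To find $\alpha$ and $\beta_3$ we place the particle in a static tidal field $E_{ab}$, treated to first order, and take $\phi$ static. All the terms containing $s$ then vanish. By (S), the $d$-dimensional metric in the Regge--Wheeler gauge has the finite limit~\cite{RW}
\begin{equation}\label{tidal}
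ds^2=-f(1+r^2f\mathcal E)\,d\tau^2+(1-r^2f\mathcal E)\frac{dr^2}{f}+r^2\Bigl[1-\Bigl(r^2-\frac{R^2}{2}\Bigr)\mathcal E\Bigr]d\Omega_2^2,
\end{equation}
where $\mathcal E=E_{ab}n_an_b$ and $n_a$ is the unit radial vector. With $\rho=r-R/2$, the static wave equation in this limit is
\begin{equation}
\partial_\rho\Bigl[\Bigl(\rho^2-\frac{R^2}{4}\Bigr)(1-R\rho\,\mathcal E)\,\partial_\rho\phi\Bigr]+\Delta_\Omega\phi=0 .
\end{equation}
For $\beta_3$ we need the dipolar part of the correction $\delta\phi$ to a dipolar solution, and for $\alpha$ the monopolar part of the correction to a quadrupolar one. Substitution shows that
\begin{subequations}\label{poly}
\begin{align}
\phi=\rho\,\phi_an_a:&\qquad
\delta\phi\big|_{\ell=1}=\frac R4\Bigl(3\rho^2-\frac{R^2}{4}\Bigr)\bigl(\mathcal E\,\phi_an_a\bigr)_{\ell=1},\\
\phi=\frac12\Bigl(\rho^2-\frac{R^2}{12}\Bigr)\phi_{ab}n_an_b:&\qquad
\delta\phi\big|_{\ell=0}=\frac R3\,\rho^3\,\bigl(\mathcal E\,\phi_{ab}n_an_b\bigr)_{\ell=0}.
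\end{align}
\end{subequations}
These solutions contain no logarithm. Neither do the expansions in $1/r$ of the homogeneous solutions, which are the Legendre functions $P_\ell(2\rho/R)$ and $Q_\ell(2\rho/R)$.

It follows that there is no pole in $d$ dimensions. The coefficient $b_k$ of $w^k$ in $\delta\phi$ obeys a recursion of the form~(\ref{ajk}) with $p_k=p_0-k\db$. The sum is replaced by a finite source, which tends to its three-dimensional value. Suppose that $b_0,\dots,b_{k-1}$ are finite. Their limits are the first coefficients of~(\ref{poly}) plus a homogeneous solution, and so belong to a solution without logarithms. Therefore the right-hand side of the recursion vanishes at $\eps=0$ whenever the factor multiplying $b_k$ does. That factor has at most a simple zero, so $b_k$ is finite. Thus $\phi$ is finite without any counterterm, and its value at the particle is zero. We conclude that
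\begin{equation}
\alpha=\beta_3=0 .
\end{equation}

We now apply these results to the coordinates. Let $\hat X^\mu$ be the solution of~(\ref{wave}) with the same incoming data as $X^\mu$. Define the renormalized world-lines by $\hat Y_A^\mu=[\hat X^\mu]_A$, and set
\begin{equation}\label{Xhat}
X^\mu=\hat X^\mu+\psi^\mu .
\end{equation}
Without the terms that we have shown to be negligible, Eqs.~(\ref{harm}), (\ref{wave}) and~(\ref{ansatz}) become
\begin{subequations}\label{main}
\begin{align}
Y_A^\mu&=Z(s_A)\,\hat Y_A^\mu+(\psi^\mu)_A,\label{mainY}\\
\Box_g\psi^\mu&=-\sum_B\mu_B\int d\tau\Bigl[\delta_B\,C(s_B)\hat Y_B^\mu-\frac{R_B^4}{48\eps}\,\nabla_\alpha\Bigl(\delta_B\,e_a^\alpha\,\frac{d^2\hat e_a^\mu}{d\tau^2}\Bigr)\Bigr].\label{mainpsi}
\end{align}
\end{subequations}
Here $\psi^\mu$ is the retarded solution, $\hat e_a^\mu=e_a^\alpha\partial_\alpha\hat X^\mu$, and the index $\mu$ merely labels $D$ scalars. The metric, the proper times and the values at the particles are those of the $d$-dimensional point-mass solution. The system is solved by iteration.

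By (L), with all counterterms included, there are auxiliary coordinates in which $g_{\alpha\beta}$, $\hat X^\mu$, $\hat Y_A^\mu$ and the equations of motion are finite. The passage from the auxiliary coordinates and world-line variables to $\hat X^\mu$ and $\hat Y_A^\mu$ is the identity at order $G^0$, so its formal inverse is finite as well. Hence the equations of motion of the curves $\hat Y_A$ are finite, and so is $g^{\alpha\beta}\partial_\alpha\hat X^\mu\partial_\beta\hat X^\nu$ as a function of $\hat X$. These two statements no longer refer to the auxiliary coordinates. Finally, removing the gravitational counterterms~(\ref{Lct}) and the terms omitted from~(\ref{ansatz}) changes these quantities only by $\Ord(G^8/c^{16})$. This proves our main result.

\begin{theorem}\label{th1}
Consider any number of point masses in harmonic coordinates, with no counterterm in the action. Define $\hat X^\mu$ and $\hat Y_A^\mu$ by Eqs.~(\ref{Xhat}) and~(\ref{main}), with $Z$ and $C$ given by~(\ref{rec}). Then the equations of motion of the world-lines $\hat Y_A$, and the metric in the coordinates $\hat X^\mu$ away from the particles, are finite when $\eps\to0$, up to terms $\Ord(G^8/c^{16})$. In particular the renormalized accelerations are finite through the 7.5PN order, and through order $G^7$ for arbitrary velocities.
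\end{theorem}

The terms displayed in~(\ref{ZC}) suffice through the 7.5PN order; the constant $z_3$ is needed only for the velocity-exact statement at order $G^7$. The constant $z_1$ first contributes at the 3PN order, $c_1$ at 4PN, $z_2$ at 6PN, and $c_2$ and $\beta_2$ at 7PN.

Below the 6PN order, therefore, only $z_1$ and $c_1$ occur, and they occur linearly. Let $v_A^\mu=(c,\mathbf v_A)$ and $u_A=c\,dt/d\tau_A$, so that $\ddot Y_A^\mu=c^{-2}u_A\,d(u_Av_A^\mu)/dt$. A small displacement $\Xi^\mu$ of a world-line shifts the position at fixed time by $\xi^i=\Xi^i-v^i\Xi^0/c$. For $\Xi^\mu=\ddot Y^\mu$ this combination equals $u^2a^i/c^2$.

To solve~(\ref{mainpsi}) we use $\sqrt{-g}\,\Box_g=\Box_\eta+h^{\alpha\beta}\partial_\alpha\partial_\beta$. The last term is of relative order $c^{-4}$, since $h^{00}$, $h^{0i}$ and $h^{ij}$ are of orders $c^{-2}$, $c^{-3}$ and $c^{-4}$. The flat retarded potential is thus sufficient. With $r_B=|\mathbf x-\mathbf y_B(t)|$, its pole part is
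\begin{equation}\label{psi}
\psi^\mu=\frac{4G_N^3}{\eps\,c^8}\sum_Bm_B^3\sum_{j=0}^3\frac{(-1)^j}{j!\,c^j}\,\partial_t^j\Bigl[r_B^{j-1}\,\frac{d}{dt}\bigl(u_Bv_B^\mu\bigr)\Bigr]+\Ord\Bigl(\frac1{c^{12}}\Bigr).
\end{equation}
At the particle $A$, the terms with $B=A$ and even $j$ have no regular part. We insert
\begin{equation}
u_B=1+\frac{\chi_B}{c^2}+\Ord\Bigl(\frac1{c^4}\Bigr),\qquad
\chi_B=\frac{v_B^2}{2}+\sum_{B'\neq B}\frac{G_Nm_{B'}}{r_{BB'}},
\end{equation}
write $r_{AB}=|\mathbf y_A-\mathbf y_B|$ and $\mathbf v_{AB}=\mathbf v_A-\mathbf v_B$, and arrive at the following.

\begin{theorem}\label{th2}
Through the 5.5PN order, the poles of the equations of motion are absorbed by $\mathbf y_A=\hat{\mathbf y}_A+\bm\xi_A$, where up to arbitrary finite terms in $\bm\xi_A$
\begin{align}\label{shift}
\eps\,\bm\xi_A={}&\frac{11}{3}\frac{G_N^2m_A^2}{c^6}\,u_A^2\,\mathbf a_A
+\frac{4G_N^3}{c^8}\sum_{B\neq A}m_B^3\,\frac{\mathbf a_B}{r_{AB}}
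-\frac{4G_N^3}{c^9}\sum_Bm_B^3\,\frac{d\mathbf a_B}{dt}\nonumber\\
&+\frac{4G_N^3}{c^{10}}\sum_{B\neq A}m_B^3\Bigl[\frac{1}{r_{AB}}\Bigl(\chi_B\,\mathbf a_B-\frac{d\chi_B}{dt}\,\mathbf v_{AB}\Bigr)+\frac12\,\partial_t^2\bigl(r_B\,\mathbf a_B\bigr)\Bigr]\nonumber\\
&-\frac{4G_N^3}{c^{11}}\sum_Bm_B^3\Bigl[\frac{d^2}{dt^2}\bigl(\chi_B\mathbf v_B\bigr)-\frac{d^2\chi_B}{dt^2}\,\mathbf v_A+\frac16\,\partial_t^3\bigl(r_B^2\,\mathbf a_B\bigr)\Bigr].
\end{align}
The partial derivatives are taken before setting $\mathbf x=\mathbf y_A$. The product $u_A^2\mathbf a_A$ is needed with 2.5PN accuracy, and the accelerations in the other two terms of the first line with 1PN accuracy.
\end{theorem}

For two bodies all the quantities entering~(\ref{shift}) are known~\cite{BFP,Bliving}, and we can compare with the direct calculations. The leading term is the 3PN shift~(\ref{xi3}). The Appendix shows that its coefficient arises as $\frac{11}{3}=2(1+\frac12+\frac13)$. Inserting the 1PN acceleration, with $\mathbf n=(\mathbf y_1-\mathbf y_2)/r_{12}$, we find the 4PN term
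\begin{align}\label{xi4}
\eps\,\bm\xi_1^{\rm 4PN}={}&\frac{11}{3}\frac{G_N^3m_1^2m_2}{c^8r_{12}^2}\Bigl\{\Bigl[\frac32(\mathbf n\cdot\mathbf v_2)^2-2v_{12}^2\Bigr]\mathbf n+\bigl(4\,\mathbf n\cdot\mathbf v_1-3\,\mathbf n\cdot\mathbf v_2\bigr)\mathbf v_{12}\Bigr\}\nonumber\\
&+\frac{G_N^4}{c^8r_{12}^3}\Bigl(\frac{55}{3}m_1^3m_2+\frac{22}{3}m_1^2m_2^2+4m_1m_2^3\Bigr)\mathbf n .
\end{align}
This is the pole part of the shift obtained from the complete 4PN Lagrangian in Ref.~\cite{Bernard}. In particular the term $4m_1m_2^3$ is the field $\psi^i$ of the companion.

As an example at the 5PN order, take a circular orbit of frequency $\Omega$. Let $m=m_1+m_2$, $\nu=m_1m_2/m^2$ and $\gamma=G_Nm/(r_{12}c^2)$. To 2PN order one has~\cite{Bliving}
\begin{align*}
\Omega^2&=\frac{G_Nm}{r_{12}^3}\Bigl[1+(\nu-3)\gamma+\Bigl(6+\frac{41}{4}\nu+\nu^2\Bigr)\gamma^2\Bigr],\qquad
\frac{|\mathbf y_1|}{r_{12}}=\frac{m_2+3\nu(m_1-m_2)\gamma^2}{m},\\
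u_1^2&=1+\Bigl(\frac{3m_2}{m}-\nu\Bigr)\gamma+\Bigl((6-3\nu)\frac{m_2}{m}-5\nu\Bigr)\gamma^2 .
\end{align*}
Equation~(\ref{shift}) then gives the pole of the bare orbital separation through the 5PN order,
\begin{equation}
\frac{\mathbf n\cdot(\bm\xi_1-\bm\xi_2)}{r_{12}}=\frac{\nu\gamma^3}{\eps}\Bigl[-\frac{11}{3}+(15-30\nu)\gamma+\Bigl(-47+\frac{279}{4}\nu\Bigr)\gamma^2\Bigr].
\end{equation}

At the 3PN order the shifts alone also make the metric finite~\cite{BDE}. This is no longer true at the next order. By~(\ref{psi}), the field $h^{ij}$ contains at order $c^{-8}$ the pole $\partial_i\psi^j+\partial_j\psi^i-\delta^{ij}\partial_k\psi^k$, whereas the shifts affect $h^{ij}$ only at order $c^{-10}$. The change of coordinates~(\ref{Xhat}) is thus a necessary part of Theorem~\ref{th1}.

\section{Renormalization of the radiation field}\label{sec4}

The waveform is described by the radiative multipole moments $\mathrm U_L$ and $\mathrm V_L$ at future null infinity~\cite{Bliving}.\footnote{As usual, the infrared phase due to the long-range field of the total mass is absorbed into the origin of retarded time.} They do not depend on whether we use $X^\mu$ or $\hat X^\mu$, because $\psi^\mu$ is a retarded field which tends to zero there. With all counterterms included, the exterior metric is a finite functional of the renormalized world-lines, and so are these moments.

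Two errors are made in returning to point masses and to the definition~(\ref{main}). First, the world-lines change by $\Ord(c^{-16})$, as we have seen. Second, we remove the multipole moments which the gravitational counterterms give to the particles. These are obtained by deleting one tidal tensor from $m_AR_A^kO_k$. For $k=6$ they are of the size of $m_AR_A^6\ddot E_{ab}$ or $m_AR_A^6E_{ac}E_{cb}$ at most, that is $\Ord(c^{-16})$. For $k\geq8$ they are $\Ord(c^{-18})$. Since the orbital quadrupole moment is of order $c^0$, both errors are of relative order $c^{-16}$.

\begin{theorem}\label{th3}
When expressed in terms of the world-lines $\hat Y_A$ of Theorem~\ref{th1}, the gravitational waveform of a system of point masses is finite when $\eps\to0$ through the 7.5PN order. The same holds for the energy flux.
\end{theorem}

The theorem concerns the radiative moments. The auxiliary gauge moments of the wave generation formalism do keep poles, which can be read from~(\ref{psi}). With the conventions of Ref.~\cite{BFST}, the monopolar part of the gauge vector is $4G_N\mathrm W/(c^3r)$ for the time component and $4G_N\mathrm Y_i/(c^4r)$ for the spatial ones. The pole parts are therefore
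\begin{equation}
\mathrm Y_i\big|_{\rm pole}=\frac{G_N^2}{\eps\,c^4}\sum_Am_A^3a_A^i+\Ord\Bigl(\frac1{c^6}\Bigr),\qquad
\mathrm W\big|_{\rm pole}=\Ord\Bigl(\frac1{c^6}\Bigr).
\end{equation}
These are the two gauge moments required with 2PN accuracy in the 4.5PN radiation reaction. Exactly one of them has a pole at that order, in accordance with the finding of Ref.~\cite{BFST}.

We finally examine the 8PN order, where the two candidate counterterms are $E_{ab}E_{bc}E_{ca}$ and $\dot E_{ab}\dot E_{ab}$. The first is absent, since the static response at second order in the tidal field has no logarithmic running~\cite{RSSV}. The second corresponds to the known running of the dynamical Love number~\cite{CDS,SZI,CGJRS}, which we rederive in order to fix the normalization.

In three dimensions the $\ell=2$ Regge--Wheeler function $r\Psi$ obeys
\begin{equation}
\bigl[\theta(\theta+1)-6-w(\theta^2-4)\bigr]\Psi=\frac{r^2}{f}\,\ddot\Psi .
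\end{equation}
To second order in time derivatives we put $\Psi=r^2\mathcal E+\ddot{\mathcal E}\sum_k\Psi_k$, with $\Psi_k\propto R^k$. Then
\begin{equation}
\bigl[\theta(\theta+1)-6\bigr]\Psi_k=w(\theta^2-4)\Psi_{k-1}+R^kr^{4-k}.
\end{equation}
A logarithm can be created only at $k=2$ and $k=7$. The first one is not passed on, because $(\theta^2-4)\,r^2\ln r=4r^2$. Hence $\Psi_6$ is proportional to $r^{-2}$ and is annihilated by $\theta^2-4$. The logarithmic part of $\Psi_7$ is thus $-\frac15R^7r^{-3}\ln r$.

The coefficient of $\ln r$ in $\Psi$ is therefore a multiple of the growing static solution, plus $-\frac15R^7\ddot{\mathcal E}$ times the decaying one. Chandrasekhar's transformation~\cite{Chandra} carries this statement over to the Zerilli function, since it is independent of frequency, free of logarithms, and reduces to the identity for $R=0$. For static fields and $R=0$, the Zerilli function is proportional to $r(3-\theta)U$, where $U$ is the Newtonian potential. The ratio of the decaying to the growing amplitude is thus six times smaller in $U$, and
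\begin{equation}\label{U}
U=-\frac{c^2}{2}\,n_an_b\Bigl[r^2E_{ab}-\frac{R^7}{30}\,\frac{\ln r}{r^3}\,\ddot E_{ab}+\cdots\Bigr].
\end{equation}

In $d$ dimensions this logarithm comes from a pole $P\eps^{-1}r^{-3}(\ell_0/r)^{7\eps}$ in the field of the point mass, together with the field $-P\eps^{-1}r^{-3}(\ell_0/r)^{\eps}$ of the counterterm. The pole associated with $k=2$ does not interfere, because it multiplies the static solution~(\ref{tidal}), which has no term in $r^{-3}$. The sum tends to $-6Pr^{-3}\ln(r/\ell_0)$, so $P=R^7\ddot E_{ab}/180$. Comparing with the potential $\frac32G_NQ_{ab}n_an_b/r^3$ of a quadrupole, we obtain the moment supplied by the counterterm, and the action which generates it through $\delta S=-\frac c2\int d\tau\,Q_{ab}\,\delta E_{ab}$:
\begin{equation}\label{Sct}
Q^A_{ab}=\frac{m_AR_A^6}{270\,\eps}\,\ddot E_{ab},\qquad
S_{\rm ct}=\sum_A\frac{m_Ac\,R_A^6}{1080\,\eps}\int d\tau\,\dot E_{ab}\dot E_{ab}.
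\end{equation}

The 8PN pole of a gauge-invariant quantity is the opposite of the effect of~(\ref{Sct}), which can be computed in Newtonian theory. For a binary, the tidal field at the particle 1 is $c^2E_{ab}=G_Nm_2(\delta_{ab}-3n_an_b)/r_{12}^3$. The pole is then described by the Lagrangian
\begin{equation}\label{dL}
\delta L=-\frac{16}{15\eps}\,\frac{G_N^8m_1^2m_2^2(m_1^5+m_2^5)}{c^{16}r_{12}^8}\Bigl[v_{12}^2+2(\mathbf n\cdot\mathbf v_{12})^2\Bigr].
\end{equation}
Consider a circular orbit, and let $x=(G_Nm\Omega/c^3)^{2/3}$. At fixed $\Omega$, the function $F=E-\Omega J$ built from the energy and the angular momentum changes by $-\delta L$, which is proportional to $\Omega^6$. Since $E=F-\Omega\,dF/d\Omega$, we get $\delta E=5\,\delta L$. The radial equation gives
\begin{equation}
\frac{\delta r_{12}}{r_{12}}=\frac{2\,\delta L}{m\nu\,r_{12}^2\Omega^2}=-\frac{32}{15\eps}\,\nu x^8\sum_A\Bigl(\frac{m_A}{m}\Bigr)^5 .
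\end{equation}
In addition, the moments $-Q^A_{ab}$ change the rotating quadrupole moment by the fraction $-\frac{128}{45\eps}x^8\sum_A(m_A/m)^6$. The relative change of the flux is twice this fraction plus $4\,\delta r_{12}/r_{12}$.

\begin{theorem}\label{th4}
For two point masses on a circular orbit, the conservative binding energy and the energy flux have at the 8PN order the poles
\begin{align}
E\big|_{\rm pole}&=-\frac{16}{3\eps}\,mc^2\nu^2\bigl(1-5\nu+5\nu^2\bigr)x^9,\\
\mathcal F\big|_{\rm pole}&=-\frac{128}{45\eps}\bigl(2-9\nu+3\nu^2+11\nu^3\bigr)x^8\,\mathcal F_{\rm N},
\end{align}
where $\mathcal F_{\rm N}$ is the Newtonian quadrupole flux. They do not vanish for any mass ratio. Since they are gauge invariant, Theorems~\ref{th1} and~\ref{th3} cannot be extended to the 8PN order by any shift or change of coordinates.
\end{theorem}

The two polynomials are positive because they equal $\sum_A(m_A/m)^5$ and $\sum_A[3\nu(m_A/m)^5+2(m_A/m)^6]$. The Lagrangian~(\ref{dL}) is of order $G^8$, so the range in $G$ of Theorem~\ref{th1} is optimal too.

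\section{Conclusion}\label{sec5}

Through the 7.5PN order, the ultraviolet poles of the point-mass problem in harmonic coordinates are governed by the five constants $z_1$, $z_2$, $c_1$, $c_2$ and $\beta_2$, all of which belong to a scalar wave around a single mass. Changing their finite parts amounts to a finite redefinition of the coordinates and world-lines. Moreover the scale $\ell_0$ enters the bare theory only through $\ell_0^\eps$, so it drops out of every finite gauge-invariant quantity. Dimensional regularization therefore leaves no ambiguity parameter in the point-mass templates up to this order. The tidal deformation of neutron stars and the absorption by black holes are separate, finite effects, which must be added in the usual way.

In practice, Eq.~(\ref{shift}) gives in advance the shift that has to be applied in a computation of the 5PN radiation field. It also provides a test of the harmonic-coordinate equations of motion at the 5PN and 5.5PN orders, in a general frame and for any number of bodies. Equations~(\ref{main}) do the same for the following orders, until the counterterm~(\ref{Sct}) becomes necessary.

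\appendix
\section{Radial integrations in $d$ spatial dimensions}

We first derive~(\ref{ZC}). For $j=1$, Eqs.~(\ref{rec}) give
\begin{equation}
\Pi_1=c_1+\frac{r^2}{R^2}\sum_{k\geq0}\frac{w^{k-1}}{2-(k-1)\db},\qquad
\Phi_1=z_1+\frac{c_1}{\db}\ln f+\frac{r^2}{R^2}\sum_{k\geq0}a_kw^k,
\end{equation}
where
\begin{equation}
a_k=\frac{1}{2-k\db}\sum_{i=0}^k\frac{1}{2-(i-1)\db}.
\end{equation}
The terms which become independent of $r$ when $\eps\to0$ are $k=3$ in $\Pi_1$ and $k=2$ in $\Phi_1$. Both have the denominator $-2\eps$, and hence
\begin{equation}
c_1=\frac{1}{2\eps},\qquad z_1=\frac{1}{2\eps}\Bigl(\frac13+\frac12+1\Bigr)=\frac{11}{12\eps}.
\end{equation}
Up to $\Ord(\eps)$, the coefficients $a_k$ and their partial sums $\sigma_k=a_0+\dots+a_k$ are
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
a_k&\frac16&\frac56&-\frac{11}{12\eps}-\frac49&\frac1{2\eps}-\frac{10}{3}&\frac1{4\eps}-\frac{11}{12}&\frac1{6\eps}-\frac7{18}\\
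\sigma_k&\frac16&1&-\frac{11}{12\eps}+\frac59&-\frac5{12\eps}-\frac{25}{9}&-\frac1{6\eps}-\frac{133}{36}&-\frac{49}{12}
\end{array}
\end{equation}
Let $t_k=z_1-c_1H_k/\db$, where $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$. The next integration gives
\begin{equation}
\Pi_2=c_2+\frac{r^2}{R^2}\sum_{k\geq0}\frac{t_k\,w^{k-1}}{2-(k-1)\db}+\frac{r^4}{R^4}\sum_{k\geq0}\frac{\sigma_k\,w^{k-1}}{4-(k-1)\db}.
\end{equation}
The pole parts, denoted PP, are independent of $r$ and may be evaluated at $r=\ell_0$. Since $t_3=\frac{11}{12}+\Ord(\eps)$, we find
\begin{equation}
c_2={\rm PP}\Bigl[\frac{t_3}{2\eps}+\frac{\sigma_5}{4\eps}\Bigr]=\frac{11}{24\eps}-\frac{49}{48\eps}=-\frac{9}{16\eps}.
\end{equation}
One more integration yields
\begin{align}
z_2&={\rm PP}\Bigl[\frac1{2\eps}\sum_{k=0}^2\frac{t_k}{2-(k-1)\db}+\frac1{4\eps}\sum_{k=0}^4\frac{\sigma_k}{4-(k-1)\db}\Bigr]\nonumber\\
&=\frac1{2\eps}\Bigl(\frac{49}{72\eps}+\frac{115}{108}\Bigr)-\frac1{4\eps}\Bigl(\frac{49}{72\eps}+\frac{217}{40}\Bigr)=\frac{49}{288\eps^2}-\frac{3559}{4320\eps}.
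\end{align}

Next we derive~(\ref{beta2}). For $\ell=1$ the static coefficients are $a_{00}=1$, $a_{01}=-1/(2\db)$, and $a_{0k}=\Ord(\eps)$ for $k\geq2$. For $j=1$ we get $a_{10}=1/(8+2\db)$, and for $k\geq1$ the recursion~(\ref{ajk}) reads
\begin{equation}
(2-k\db)\bigl(4-(k-1)\db\bigr)\,a_{1k}=\bigl(3-(k-1)\db\bigr)^2a_{1,k-1}+\frac12+\Ord(\eps).
\end{equation}
To leading order in $\eps$ its solution is
\begin{equation}
a_{10}=\frac1{10},\quad a_{11}=\frac7{20},\quad a_{12}=-\frac{19}{60\eps},\quad a_{13}=\frac{19}{120\eps},\quad a_{14}=-\frac14,\quad a_{15}=\frac1{48\eps}.
\end{equation}
The coefficient $a_{14}$ is finite because $a_{13}$ enters it multiplied by $9\eps^2$. The poles of $a_{12}$ and $a_{13}$ are proportional to the static solution. They are removed by writing the bare gradient $\phi_a$ as $1+19s/(60\eps)$ acting on a finite amplitude, which creates no other pole at this order. There remains the term $R^5\ddot\phi_an_a/(48\eps r^2)$. The dipole source in~(\ref{wave}) generates at leading order the field $-q_an_aw/r$, and cancels this term for $q_a=R^4\ddot\phi_a/(48\eps)$.

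We end with two checks. First, the constants $c_1$ and $\beta_2$, and the double pole $-11/(24\eps^2)$ of $C/Z$, agree with the poles of the scalar Love numbers in Table~I of Ref.~\cite{CCIS}, where $D=4-2\epsilon$. Second, the recursion~(\ref{rec}) started from $\Pi_0=1$ and $\Phi_0=(\ln f)/\db$ gives the constants $z_1'=-1/\eps$ and $z_2'=7/(6\eps)$. Multiplying the residues of the simple poles of order $s^j$ by $2j$, we form the traceless anomalous-dimension matrix of the two monopolar solutions. The square of its eigenvalues is
\begin{equation}
\Bigl(\frac{11}{6}s-\frac{3559}{1080}s^2\Bigr)^2+\Bigl(s-\frac94s^2\Bigr)\Bigl(-2s+\frac{14}{3}s^2\Bigr)=\Bigl(\frac76s-\frac{9449}{7560}s^2\Bigr)^2+\Ord(s^4).
\end{equation}
For a wave of frequency $\omega$ we have $s=-(R\omega/c)^2$, and we recover the renormalized angular momentum of the scalar monopole in black-hole perturbation theory~\cite{CKO}.

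\end{document}
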